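\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\ha{\mathcal{A}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hj{\mathcal{J}}
\def\hp{\mathcal{P}}
\def\hr{\mathcal{R}}

\begin{document}

\title{\bf\Large Intersecting families with covering number five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m(n,k,s)$ be the largest size of an intersecting family of $k$-subsets of $[n]$ with covering number at least $s$. Frankl and Wang recently completed the determination of $m(n,k,3)$, and earlier they found $m(n,k,5)$ for $k\geq 69$ and $n\geq 5k^6$. We determine $m(n,k,5)$ and $m(n,k,6)$, together with all extremal families, for $k\geq k_0$ and $n\geq Ck$, where $k_0$ and $C$ are absolute constants. For covering number six the extremal family is unique, and it is built on a tournament that is not regular.
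\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$, and let $\binom{X}{k}$ be the collection of $k$-subsets of $X$. A family is {\it intersecting} if no two of its members are disjoint. A {\it cover} of a family $\hf$ is a set that meets all its members, and the {\it covering number} $\tau(\hf)$ is the least size of a cover. Put
\[
m(n,k,s)=\max\left\{|\hf|\colon \hf\subset\binom{[n]}{k}\mbox{ is intersecting},\ \tau(\hf)\geq s\right\}.
\]
The theorems of Erd\H{o}s, Ko and Rado \cite{EKR} and of Hilton and Milner \cite{HM} give $m(n,k,1)$ and $m(n,k,2)$. The opposite end, $s=k$, was first studied by Erd\H{o}s and Lov\'asz \cite{EL}. Frankl \cite{F80} found $m(n,k,3)$ for $n>n_0(k)$. After the work of Kupavskii \cite{K18,K24} and of Frankl and Wang \cite{FW3,FW3II}, the answer is now known in full.

\begin{thm}[\cite{FW3,FW3II}]\label{thm-three}
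For $n\geq 2k\geq 8$,
\[
m(n,k,3)=\binom{n-1}{k-1}-\binom{n-k}{k-1}-\binom{n-k-1}{k-1}+\binom{n-2k}{k-1}+\binom{n-k-2}{k-3}+3.
\]
\end{thm}

Zhang \cite{Zh} has since found the second largest size of a maximal family in this problem.

For larger $s$, Frankl, Ota and Tokushige determined $m(n,k,4)$ for $k\geq 9$ and $n>n_0(k)$ in \cite{FOT95}. In \cite{FOT96} they obtained the first two terms, $k^4-6k^3$ and $k^5-10k^4$, of the leading coefficients of $m(n,k,5)$ and $m(n,k,6)$ as $n\to\infty$. Frankl and Wang \cite{FW5} determined $m(n,k,5)$ for $k\geq 69$ and $n\geq 5k^6$. As far as we know, $m(n,k,6)$ has not been determined even for $n>n_0(k)$. We prove the analogues of Theorem \ref{thm-three} for $s=5$ and $s=6$, with $n$ linear in $k$.

Let us recall the standard construction. For an intersecting $\hh\subset\binom{[2,n]}{k}$, let
\[
\hf_\hh=\hh\cup\left\{R\cup\{1\}\colon R\in\binom{[2,n]}{k-1}\mbox{ is a cover of }\hh\right\}.
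\]
This family is intersecting and has size $|\hh|+c(\hh)$, where $c(\hh)$ is the number of covers in $\binom{[2,n]}{k-1}$. If $\tau(\hh)\geq t$, $|\hh|<k$ and $n\geq 2k$, then $\tau(\hf_\hh)\geq t+1$. Indeed, a $t$-set containing $1$ does not cover $\hh$, and any other $t$-set is disjoint from some $(k-1)$-element cover of $\hh$.

For sets $f,g$ write $f\times g=\{\{x,y\}\colon x\in f,\ y\in g\}$ and $f*g=\{f\cup\{y\}\colon y\in g\}$.

\begin{example}\label{ex}
Take disjoint sets $X_1,\ldots,X_t\subset[2,n]$. In each $X_i$ fix distinct points $u_i,v_i,w_i$, and put $f_i=\{u_i,v_i\}$, $g_i=\{u_i,w_i\}$. Each family below consists of the sets $X_i\cup A$ with $i\in[t]$ and $A\in\ha_i$.

Let $t=4$ and let the $X_i$ have sizes $k-1,k-1,k-2,k-2$. Define $\hh_4$ and $\hh_4'$ by $\ha_1=\binom{f_2}{1}$, $\ha_2=\binom{f_3}{1}$ and
\begin{align*}
\hh_4&\colon\quad \ha_3=f_1\times f_4,\quad \ha_4=\{f_2\}\cup(\{w_2\}\times g_1);\\
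\hh_4'&\colon\quad \ha_3=\{f_1\}\cup(\{w_1\}\times f_4),\quad \ha_4=f_1\times g_2.
\end{align*}

Let $t=5$, let the $X_i$ have sizes $k-1,k-2,k-2,k-2,k-3$, and let $e,e'\subset X_1$ be disjoint pairs. Define $\hh_5$ by
\[
\ha_1=\tbinom{f_4}{1},\quad \ha_2=e\times g_4,\quad \ha_3=e'\times f_2,\quad \ha_4=f_3\times f_5,\quad \ha_5=(e*g_3)\cup(e'*g_2).
\]
\end{example}

These are intersecting $k$-graphs with $11$, $11$ and $18$ members. To see that their covering number is $t$, let $Y$ be a cover. If $Y$ misses $X_i$, then it contains a pair that lies in another $X_j$ and either covers $\ha_i$ or is a factor in the definition of $\ha_i$. Choose one such pair for each missed $X_i$. The pairs chosen in $X_j$ are distinct and form a forest, so there are at most $|Y\cap X_j|-1$ of them if $Y$ meets $X_j$. Hence $|Y|\geq t$.

For a polynomial $P(z)$, let $L(P)$ be the number obtained by replacing each power $z^j$ by $\binom{n-1-j}{k-1}$. Define
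\begin{align*}
P_4={}&1-z^k(11-7z-z^2+z^3)+z^{2k-2}(3+15z-14z^2+z^3+z^4)\\
&-z^{3k-4}(2+6z-4z^2)+z^{4k-6},\\[3pt]
P_5={}&1-z^k(18-15z+3z^2-4z^3+4z^4-z^5)\\
&+z^{2k-2}(11+35z-50z^2+11z^3+2z^4+2z^5-z^6)\\
&-z^{3k-5}(2+11z+24z^2-38z^3+10z^4+z^5)+5z^{4k-7}(1+z-z^2)-z^{5k-10}.
\end{align*}

\begin{thm}\label{thm-main}
There are absolute constants $k_0$ and $C$ such that the following hold for $k\geq k_0$ and $n\geq Ck$.
\begin{itemize}
\item[\rm(i)] $m(n,k,5)=L(P_4)+11$. Up to isomorphism, the extremal families are $\hf_{\hh_4}$ and $\hf_{\hh_4'}$.
\item[\rm(ii)] $m(n,k,6)=L(P_5)+18$. Up to isomorphism, the only extremal family is $\hf_{\hh_5}$.
\end{itemize}
\end{thm}

Kupavskii \cite[Problem 1]{K24} asked for the largest number of $t$-element covers of an intersecting $k$-graph with covering number $t$. Letting $n\to\infty$ settles the case $t=5$ for large $k$.

\begin{cor}\label{cor}
For large $k$, the maximum number of $5$-element covers of an intersecting $k$-graph with covering number $5$ is
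\[
k^5-10k^4+50k^3-133k^2+191k-116.
\]
\end{cor}

The proof reduces the problem to families with $t=s-1$ disjoint kernels and then classifies the best of them. Disjoint kernels and constructions from (almost) regular tournaments go back to \cite{FOT95,FOT96}. The lower bounds $6$ and $10$ in Propositions \ref{prop-four} and \ref{prop-five} correspond to the results of \cite{FOT96} quoted above, and we reprove them because we need the cases of equality. The junta method was applied to covering number three by Kupavskii \cite{K18}.

\section{Preliminaries}

We use two known results. The first is the junta theorem of Dinur and Friedgut.

\begin{thm}[\cite{DF}]\label{thm-df}
For every $r\geq 2$ there is a constant $K$ with the following property. Let $K<k<n/K$ and let $\hf\subset\binom{[n]}{k}$ be intersecting, with $|\hf|\geq K\binom{n-r}{k-r}$. Then there are a set $W$ with $|W|\leq K$ and an intersecting family $\hj\subset 2^W$ such that $F\cap W\in\hj$ for all but at most $K\binom{n-r}{k-r}$ members $F\in\hf$.
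\end{thm}

The second is Lov\'asz's form of the Kruskal--Katona theorem.

\begin{thm}[\cite{Lo}]\label{thm-kk}
If a family of $a$-sets has $\binom{x}{a}$ members, where $x\geq a$ is real, then for $b\leq a$ at least $\binom{x}{b}$ sets of size $b$ are contained in its members.
\end{thm}

From now on $t\in\{4,5\}$, both $k$ and $n/k$ are sufficiently large, and all implied constants are absolute. Put
\[
p=1-z,\qquad y=z^k,\qquad h=1-y,\qquad \sigma=\min\{k,n/k\},\qquad \omega=L(p^ty).
\]
Thus $\sigma$ is large. All our polynomials have degree $O(k)$. Note that $L(p^az^b)=\binom{n-1-a-b}{k-1-a}$ counts the $(k-1)$-subsets of $[2,n]$ that contain $a$ given points and avoid $b$ others. So $L$ is non-negative on sums of such monomials, and it does not increase when such a sum is multiplied by $p$, $z$ or $h$.

\begin{lem}\label{lem-est}
Let $0\leq i\leq t$.
\begin{itemize}
\item[\rm(i)] For $0\leq b=O(k)$ we have $L(p^ih^{t-i}z^b)=\Theta(\sigma^{t-i}L(p^tz^b))$. If $|b-k|=O(\sigma)$, this is $\Theta(\sigma^{t-i}\omega)$.
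\item[\rm(ii)] If $a\geq i$, $a+j\geq t$ and $b\geq k-O(1)$, then $L(p^ah^jz^b)=O(\sigma^{t-i}\omega)$.
\end{itemize}
\end{lem}

\begin{proof}
The ratio $L(p^tz^{b+1})/L(p^tz^b)=1-\frac{k-1-t}{n-1-t-b}$ lies between $1-\frac{2k}{n}$ and $1-\frac{k}{2n}$. Substituting $h=p(1+z+\dots+z^{k-1})$ and summing geometric series gives (i). For (ii), discard surplus factors and apply (i).
\end{proof}

We also need a form of the branching argument of Erd\H{o}s and Lov\'asz \cite{EL}. Let $\hh\subset\binom{[2,n]}{k}$ have $\tau(\hh)\geq t$, and let $R$ be a cover of size $k-1$. The {\it search} for $R$ has $t$ rounds. In round $j$ we pick a member that avoids the $j-1$ points of $R$ found so far, and test its untested points one at a time until a point of $R$ turns up. The member and the order are chosen by any fixed rule depending on the earlier answers. Let $i_j\in[0,k-1]$ be the number of failed tests in round $j$. The vector $(i_1,\ldots,i_t)$ determines all tests and answers, so it arises from at most $L(p^tz^{i_1+\dots+i_t})$ covers. Summing over all vectors gives
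\begin{equation}\label{eq-search}
c(\hh)\leq L(h^t).
\end{equation}

\section{Reduction to systems of kernels}

A {\it $t$-system} consists of disjoint non-empty sets $X_1,\ldots,X_t$, the {\it kernels}, and non-empty families $\ha_1,\ldots,\ha_t$, subject to two conditions.
\begin{itemize}
\item The members of $\ha_i$, called the {\it petals of $i$}, miss $X_i$, have a common size $a_i\geq 0$, and have no common point.
\item The family $\hh=\{X_i\cup A\colon i\in[t],\ A\in\ha_i\}$ is intersecting and $\tau(\hh)=t$.
\end{itemize}
We identify the system with $\hh$. A set $Y$ {\it covers the index $i$} if it meets $X_i$ or is a cover of $\ha_i$. Each remaining index can be covered by one more point, so
\begin{equation}\label{eq-hall}
\mbox{every set $Y$ covers at most $|Y|$ indices.}
\end{equation}
Let $\Gamma_i$ be the graph of two-element covers of $\ha_i$, and let $b_i$ be its number of edges. The {\it weight} and the {\it score} of the system are
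\[
a(\hh)=\sum_i a_i,\qquad \rho(\hh)=\sum_i\left(b_i-\frac{a_i^2}{2}\right).
\]
For instance, $a(\hh_4)=6$, $\rho(\hh_4)=1$, $a(\hh_5)=10$ and $\rho(\hh_5)=0$.

\begin{lem}\label{lem-exp}
Let $\hh\subset\binom{[2,n]}{k}$ be a $t$-system with $|\hh|=O(1)$, weight $a=O(1)$ and score $\rho$. Then
\[
c(\hh)\leq L\left(h^t-apyh^{t-1}+\Big(\rho+\frac{a^2y-ah}{2}\Big)p^2yh^{t-2}\right)+O(\sigma^{t-3}\omega).
\]
Equality holds, up to the error term, if every edge of every $\Gamma_i$ meets a kernel.
\end{lem}

\begin{proof}
The covers meeting all kernels number $L(\prod_i(1-z^{k-a_i}))$. Expand
\[
1-z^{k-a_i}=h-a_ipy-\binom{a_i+1}{2}p^2y-\cdots
\]
and apply Lemma \ref{lem-est}(ii) to the terms divisible by $p^3$. Since $h+y=1$, we get the stated expression with $-\frac12\sum a_i^2$ in place of $\rho$.

Let $\Sigma$ be the union of all petals. If a cover $R$ misses $X_j$, then $W=R\cap\Sigma$ covers $\ha_j$, so $|W|\geq2$. For given $j$ and $W$, the number of such $R$ is
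\[
L\Big(p^{|W|}z^{|\Sigma\cup X_j|-|W|}\prod(1-z^{|X_i\setminus\Sigma|})\Big),
\]
where the product runs over the indices not covered by $W$. By \eqref{eq-hall} there are at least $t-|W|$ of them. So for $|W|\geq 3$ this number is $O(\sigma^{t-3}\omega)$. For $W\in\Gamma_j$ it is at most $L(p^2yh^{t-2})+O(\sigma^{t-3}\omega)$. If the edge $W$ meets a kernel, this estimate is an equality and $W$ determines $j$.
\end{proof}

\begin{prop}\label{prop-red}
Let $\hf\subset\binom{[n]}{k}$ be intersecting, with $\tau(\hf)\geq t+1$ and $|\hf|=m(n,k,t+1)$. Then, up to isomorphism, $\hf=\hf_\hh$ for a $t$-system $\hh$ with $|\hh|=O(1)$, and no proper subfamily of $\hh$ has covering number $t$. Moreover $a(\hh)\leq a(\hh_t)$, and in case of equality $\rho(\hh)\geq\rho(\hh_t)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-exp},
\begin{equation}\label{eq-lower}
|\hf|\geq c(\hh_t)\geq L(h^t)-O(\sigma^{t-1}\omega)=\Omega(\sigma^tL(p^t)).
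\end{equation}
As $L(p^t)\geq\binom{n-t-2}{k-t-2}$, Theorem \ref{thm-df} applies with $r=t+2$. The members of $\hf$ avoiding a fixed pair have covering number at least $t-1$. A search with $t-1$ rounds therefore shows that the pair lies in at most $L(ph^{t-1})=O(\sigma^{t-1}L(p^t))$ members. By \eqref{eq-lower}, the family $\hj$ must contain a singleton, say $\{1\}$. Put $\hh=\{F\in\hf\colon 1\notin F\}$. Then $\tau(\hh)\geq t$, maximality gives $\hf=\hf_\hh$, and
\[
|\hh|\leq K\binom{n-t-2}{k-t-2}\leq\binom{n-t-2}{k-t-1}=\binom{n-t-2}{n-1-k}.
\]

Let $U=\binom{n-1}{k-1}-c(\hh)$. Apply Theorem \ref{thm-kk} to the complements in $[2,n]$ of the members of $\hh$. The ratio $\binom{x}{k-1}/\binom{x}{n-1-k}$ decreases in $x$, so
\[
\frac{U}{|\hh|}\geq\binom{n-t-2}{k-1}\Big/\binom{n-t-2}{k-t-1}\geq\left(\frac{n}{2k}\right)^t.
\]
On the other hand, $|\hf|\geq c(\hh_t)$ gives $U-|\hh|\leq 18L(y)$. Hence $|\hh|=O((k/n)^tL(y))=O(\omega)$, and \eqref{eq-lower} yields
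\begin{equation}\label{eq-loss}
L(h^t)-c(\hh)=O(\sigma^{t-1}\omega).
\end{equation}

\begin{claim}\label{cl-loss}
Let $Z,V$ be disjoint subsets of a member $E\in\hh$, each of size at most $\sigma$. Suppose that for each $v\in V$ some $E_v\in\hh$ satisfies $v\notin E_v$ and $|E_v\cap Z|\geq\ell$. Then $\ell|V|=O(\sigma)$.
\end{claim}

Indeed, start the search with $E$, testing first $Z$ and then $V$. If the first point found is $v\in V$, use $E_v$ in the second round. Then no vector with $|Z|\leq i_1<|Z|+|V|$ and $i_2\geq k-\ell$ occurs. By Lemma \ref{lem-est}(i), this lowers the bound \eqref{eq-search} by $\Omega(\ell|V|\sigma^{t-2}\omega)$. The claim follows from \eqref{eq-loss}.

Put $d=\lfloor\sigma/4\rfloor$. Given $E,E'\in\hh$, apply the claim with $Z\subset E\cap E'$ and $V\subset E\setminus E'$, each as large as possible subject to having at most $d$ points. One of them has exactly $d$ points. Thus $|E\cap E'|\leq K_1$ or $|E\setminus E'|\leq K_1$, for an absolute constant $K_1$. The second alternative is therefore an equivalence relation on $\hh$.

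Let $X$ be the intersection of the class of $E$. Apply the claim with $\min\{d,k-|X|\}$ points of $E\setminus X$ as $V$, with $d$ other points of $E$ as $Z$, and with $\ell=d-K_1$. We obtain $|X|\geq k-O(1)$. In particular there are at least $t$ classes.

Suppose that $E_1,\ldots,E_{t+1}$ lie in different classes. Each $E_j$ has $d$ points lying in no other $E_i$. As long as possible, use $E_j$ in round $j$ and test these points first. For each vector in $[0,d-1]^t$ we may then discard the sets that miss $E_{t+1}$. This lowers \eqref{eq-search} by $\Omega(\sigma^t\omega)$, contrary to \eqref{eq-loss}. So there are exactly $t$ classes. Their intersections are disjoint because $\tau(\hh)\geq t$. Thus $\hh$ is a $t$-system of weight $O(1)$, and $|\hh|\leq n^{O(1)}$.

By branching on the points of a petal, choose at most $1+a_i+\dots+a_i^t$ petals of $i$ such that every set of at most $t$ points missing some petal of $i$ misses a chosen one. This shows that $\hh$ has a subfamily of bounded size with covering number $t$. Let $\hg$ be any such subfamily, and suppose that $E\in\hh\setminus\hg$. Picking a point outside $E$ from each member of $\hg$, we see that
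\[
c(\hg)-c(\hh)\geq L(p^{|\hg|}y)>|\hh|.
\]
Then $|\hf_\hg|>|\hf|$, which is impossible. Hence $|\hh|=O(1)$, and no proper subfamily has covering number $t$. The last assertion follows from $|\hf|\geq c(\hh_t)$ and Lemmas \ref{lem-exp} and \ref{lem-est}(i).
\end{proof}

\section{Some lemmas on systems}

This section and the next two concern abstract $t$-systems, and the sizes of the kernels play no role. We use \eqref{eq-hall} constantly, mostly without mention. We need the following terms.
\begin{itemize}
\item A point is {\it stray} if it lies in a petal but in no kernel.
\item A petal of $i$ is {\it tight} if it covers $a_i$ indices other than $i$, and {\it plain} if it meets $a_i$ kernels. A plain petal is tight and covers only the indices whose kernels it meets.
\item There is an {\it arc} $i\to j$ if some petal of $i$ meets $X_j$.
\item The index $i$ {\it controls} $j$ if every petal of $i$ covers $j$.
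\item The index $i$ {\it uses} the points that lie in its petals.
\end{itemize}

\begin{lem}\label{lem-key}
Suppose that a petal $A$ of $i$ does not cover $j\neq i$. Then $j$ has petals disjoint from $A$, and all of them meet $X_i$. If $A$ is tight, they have no common point in $X_i$, so $j$ uses at least two points of $X_i$.
\end{lem}

\begin{proof}
Since $A$ misses $X_j$, the first part is the intersecting property. If $A$ is tight and $v\in X_i$, then $A\cup\{v\}$ covers $a_i+1$ indices other than $j$, so it does not cover $j$.
\end{proof}

In particular, {\it $i$ controls $j$ whenever there is no arc $j\to i$.}

If $a_i=1$, let $S_i$ be the set of points used by $i$. Then $|S_i|\geq 2$ and $b_i\leq 1$. The intersecting property gives:
\begin{equation}\label{eq-one}
\mbox{a petal of $j$ that misses $X_i$ contains $S_i\setminus X_j$; hence $S_i\subset X_j$ if $j\not\to i$.}
\end{equation}
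So if $a_i=a_j=1$, then $S_i\subset X_j$, or $S_j\subset X_i$, or $S_i\setminus X_j=S_j\setminus X_i=\{w\}$ for some point $w$. In the last case we call $\{i,j\}$ {\it mixed}. Then a third index $l$ controls $i$ and $j$ unless $w\in X_l$. If $w\in X_l$, then $|S_i|,|S_j|\geq3$, so each petal of $l$ has two points in $X_i\cup X_j$. Either way,
\begin{equation}\label{eq-mixed}
\mbox{if $\{i,j\}$ is mixed and $a_l=2$, then $l$ has arcs only to $i$ and $j$.}
\end{equation}

We record some facts about $\Gamma_j$. No edge joins two different kernels. A petal that avoids $u$ contains the neighbourhood $N(u)$. Thus degrees are at most $a_j$, a point of degree $a_j$ is avoided by just one petal, and
\begin{equation}\label{eq-closed}
\mbox{if $u,v$ are not adjacent, then some petal contains $N(u)\cup N(v)$.}
\end{equation}
A tight petal $B$ of $j$ does not cover $j$. So it contains no edge, some petal $B'$ is disjoint from it, and every edge joins $B$ to $B'$. If all petals of $j$ are tight, they are independent vertex covers of $\Gamma_j$. In that case, ignoring isolated points,
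\begin{equation}\label{eq-sides}
\begin{gathered}
\mbox{each component of $\Gamma_j$ is complete bipartite, and each petal}\\
\mbox{contains one of its sides and misses the other.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem-triple}
Suppose that every petal of each of three indices covers at most one of the other two. Then the three indices span either a directed triangle, in which each controls its successor, or all six arcs.
\end{lem}

\begin{proof}
By Lemma \ref{lem-key} there is an arc among them. A petal of $i$ meeting $X_j$ does not cover the third index $l$. So $i\to j$ implies $l\to i$.
\end{proof}

In the second case we call the triple {\it complete}.

A {\it square} is a graph $f\times g$, where $f,g$ are disjoint pairs. A {\it broom} consists of a pair $e$ and a star whose centre is not in $e$. The {\it leaves} of the broom are those of the star. Consider a graph whose edges have no common point. If it has two disjoint two-element covers, it is a subgraph of the square on them. If it has two such covers sharing a point, it is a broom with that centre. A broom on five or more points has only two such covers. Hence a graph with three such covers has at most four points.

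\begin{lem}\label{lem-two}
Let $a_j=2$. If $j$ has three outgoing arcs, or uses two points in each of two kernels, then $b_j\leq 2$.
\end{lem}

\begin{proof}
We may assume that $j$ uses at most four points. In the first case three of them are pairwise non-adjacent in $\Gamma_j$, and a fourth has degree at most $2$. In the second case only two pairs can be edges.
\end{proof}

\begin{lem}\label{lem-three}
Let $a_j=3$, and let $j$ use two points in each of three kernels. Then $b_j\leq 6$. Suppose further that two of these kernels, $X_m$ and $X_{m'}$, have plain petals $A\in\ha_m$ and $A'\in\ha_{m'}$ missing $X_j$, such that $E=X_m\cup A$ and $E'=X_{m'}\cup A'$ share at most two points. Then $b_j\leq5$. If in addition all petals of $j$ are tight, then $b_j\leq 3$ or $\Gamma_j$ is a $4$-cycle.
\end{lem}

\begin{proof}
If $j$ uses only six points, then $b_j\leq3$. So assume that it uses at least seven.

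Let $b_j\geq 6$. If all degrees are at most $2$, then $b_j=6$ and every point of every petal has degree $2$, so only six points are used. Hence some point $u$ has degree $3$, and $T=N(u)$ is the only petal avoiding $u$. At least three pairs meeting $T$ cover the graph $G=\{B\setminus\{u\}\colon u\in B\in\ha_j\}$. If the edges of $G$ had no common point, then $G$ would have at most four points, at least two of them in $T$. Again at most six points would be used. Therefore
\begin{equation}\label{eq-form}
\ha_j=\{T\}\cup(e*Z)\quad\mbox{for a pair $e$ disjoint from $T$.}
\end{equation}
As $|Z\setminus T|\geq2$, we have $\Gamma_j=e\times T$ and $b_j=6$.

The further hypothesis rules out \eqref{eq-form}. Indeed, $T$ meets $E$, so it has a point in a kernel. If both points of $e$ are stray, then $Z\subset E\cap E'$, and $j$ uses at most five kernel points. Otherwise all kernel points of $T\cup e$ lie in one kernel $X_o$, and we may assume $o\neq m$. The only point of $E$ in $X_o$ lies in $T$, so $Z\subset E$. But $Z$ has two points in a kernel other than $X_o$ and $X_m$, while $E$ has at most one there.

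Finally, let all petals be tight and $b_j\geq 4$. By \eqref{eq-sides} and \eqref{eq-closed}, $\Gamma_j$ is $K_{3,3}$, $K_{2,2}\cup K_{1,1}$, $K_{2,3}$ or $K_{2,2}$. In the first two cases only six points are used, and the third gives \eqref{eq-form}.
\end{proof}

\begin{lem}\label{lem-tour}
Suppose that a $t$-system has weight at most $\binom t2$ and has no two opposite arcs. Then its weight is $\binom t2$, and its arcs form a tournament with outdegrees $a_j$. Every petal of $j$ covers exactly the out-neighbours of $j$, and $j$ uses two points in each of their kernels. Moreover:
\begin{itemize}
\item[\rm(i)] If $a_j\leq 2$, then $j$ has a plain petal and $b_j\leq a_j$.
\item[\rm(ii)] Let $a_j=2$, with out-neighbours $l,m$ and $l\to m$. The petals meeting $X_l$ are plain, and the others are edges of $\Gamma_l$. Suppose that $b_j=2$. If all petals are plain, then $\ha_j$ is a square. If the only non-plain petal is a pair $e\subset X_m$, then $\ha_j=\{e\}\cup(\{u\}\times V)$ with $u\in X_m\setminus e$, $V\subset X_l$ and $|V|\geq2$.
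\item[\rm(iii)] If $a_j=3$, then $b_j\leq 4$. If the out-neighbours of $j$ span a directed triangle, then $b_j\leq3$.
\item[\rm(iv)] Let $t=5$, $a_j=3$ and $b_j=4$, and suppose that no outdegree is $0$. Label the out-neighbours of $j$ so that $l\to m\to i$. Then $\Gamma_j=e\times e'$, where $e$ is the set of points of $X_i$ used by $m$, and the points of $e'$ are stray or in $X_i$. The petals of $j$ meeting $X_l$ contain $e$, and those containing $e'$ meet $X_m$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem-key}, $j$ has indegree at least $t-1-a_j$. These bounds add up to at least $\binom t2$, so they are all equalities. The opening assertions follow from this and Lemma \ref{lem-key}.

(i), (ii) The case $a_j\leq1$ is clear, and Lemma \ref{lem-two} gives $b_j\leq2$ for $a_j=2$. If a petal meets $X_l$, its other point alone must cover $m$, since $m\not\to l$. So the petal is plain. A petal missing $X_l$ covers $\ha_l$. Now let $b_j=2$. If all petals are plain, each of $X_l,X_m$ contains one edge. The whole square on these edges is present, as no edge joins two kernels. If $e$ is the only non-plain petal, then both edges lie in $X_m$ and contain the $X_m$-point of every plain petal. So this point $u$ is unique, and $u\notin e$ because the petals have no common point.

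(iii) Two of the out-neighbours have indegree at least $2$, so they have plain petals, of size at most $2$. Only one arc joins them, so $E\cap E'$ lies in one of these petals. By Lemma \ref{lem-three}, either $b_j\leq3$ or $\Gamma_j=e\times e'$ for two pairs $e,e'$. In the latter case each petal is $e$ or $e'$ with one extra point.

Suppose that this happens for a directed triangle. Fix a plain petal $A_i$ for each index $i$ of the triangle. No point used by $j$ lies in all three sets $X_i\cup A_i$, so each of $e,e'$ contains a kernel point. All these kernel points therefore lie in one kernel $X_o$. Let the triangle be $o\to l\to m\to o$. Then $X_l\cup A_l$ misses $e\cup e'$, so it contains all extra points. Thus $j$ uses at most one point of $X_m$, a contradiction.

(iv) Let $r$ be the fifth index. We have $a_i=1$ and $S_i\subset X_r$. By (ii), each petal of $m$ is plain or equals $S_i$. Let $T$ be the set of points of $X_i$ used by $m$, so that $|T|\geq2$. A petal of $j$ misses $X_r$. Hence it meets $X_i$, and it either meets $X_m$ or contains $T$. So it has two kernel points, and as in (iii) the kernel points of $e\cup e'$ lie in one kernel. In particular no petal of $j$ is plain. Thus a petal meeting $X_l$ consists of $T$ and one point of $X_l$, and $T$ is one of the sides, say $e$. A petal containing $e'$ misses $T$, so it meets $X_m$.
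\end{proof}

\section{The case of four kernels}

\begin{prop}\label{prop-four}
Every $4$-system has weight at least $6$. A $4$-system of weight $6$ has no stray points. It has no opposite arcs, unless $(a_i)=(0,2,2,2)$ up to order and the last three indices form a complete triple. Its score is at most $0$, unless after relabelling $(a_i)=(1,1,2,2)$ and the arcs are
\begin{equation}\label{eq-arcs}
1\to2,\quad 2\to3,\quad 3\to1,\quad 3\to4,\quad 4\to1,\quad 4\to2.
\end{equation}
In that case the score is at most $1$, with equality only if $b_i=a_i$ for all $i$.
\end{prop}

\begin{proof}
If $a_i=0$, then all petals of the other indices meet $X_i$. With \eqref{eq-one}, this shows that the values $0,0$ cannot occur together, and neither can $0,1,1$. A set $S_i$ can meet $X_j$ and have at most one point outside it for only one $j$. So three indices with values $1,1,1$ satisfy $S_i\subset X_j$, $S_j\subset X_l$, $S_l\subset X_i$ in some order. If three indices have values $0,1,2$, the last controls the other two. In both cases the three indices use only points of their own kernels and span no opposite arcs. The fourth index controls all three, so the weight is at least $6$. In case of equality its petals have no stray point, as such a point would be redundant.

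For weight at most $6$, it remains to consider $(1,1,2,2)$ and $(0,2,2,2)$.

Let $(a_i)=(1,1,2,2)$. If $\{1,2\}$ is mixed, say with $w\notin X_4$, then by \eqref{eq-mixed} the index $4$ controls $1,2,3$, which is impossible. So let $S_1\subset X_2$. Then $3$ and $4$ control $1$. They do not both control $2$, for then no arc would join them and they would control each other as well. A petal of $j\in\{3,4\}$ not covering $2$ has a point in $X_1$, and it contains $S_2\setminus X_j$ but not $S_2$. If both $3$ and $4$ had such petals, $S_2$ would consist of one point of $X_3$, one of $X_4$ and at most one of $X_1$, contrary to \eqref{eq-hall}. So we may assume that $4$ controls $1$ and $2$. Then $3$ controls $1$ and $4$, and $S_2\subset X_3$ by \eqref{eq-one}. This gives \eqref{eq-arcs}, and there are no stray points by Lemma \ref{lem-tour}(ii).

Let $(a_i)=(0,2,2,2)$. Lemma \ref{lem-triple} applies to $2,3,4$, and each of these indices has $b_j\leq2$ by Lemmas \ref{lem-key} and \ref{lem-two}. Suppose that $\{x_2,w\}\in\ha_2$, where $x_2\in X_1$ and $w$ is stray.

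If the triple is the triangle $2\to3\to4\to2$, this petal covers $\ha_3$, so $3$ has a petal $\{x_3,w\}$. Likewise $4$ has a petal $\{x_4,w\}$. Each $x_j$ lies in all plain petals of the successor of $j$, so $\{x_j,w\}$ is the only petal of $j$ through $w$. Hence $\{x_2,x_3,x_4\}$ covers all four indices, a contradiction.

If the triple is complete, $x_2$ lies in all petals of $3$ meeting $X_4$. By Lemma \ref{lem-key} these have no common point in $X_4$. So every petal of $2$ missing $X_3$ contains $x_2$. By symmetry so does every petal of $2$ missing $X_4$. Thus $x_2$ lies in all petals of $2$, again a contradiction.

The remaining bounds on the score follow from Lemma \ref{lem-tour}(i) and (iii).
\end{proof}

\section{The case of five kernels}

\begin{prop}\label{prop-five}
Every $5$-system has weight at least $10$. After relabelling, a $5$-system of weight $10$ and non-negative score has one of the following forms.
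\begin{itemize}
\item[\rm(R)] The indices are taken modulo $5$. Each $\ha_j$ is a square $f\times g$ with $f\subset X_{j+1}$ and $g\subset X_{j+2}$, or a broom $\{e\}\cup(\{u\}\times V)$ with $e\cup\{u\}\subset X_{j+2}$, $V\subset X_{j+1}$ and $|V|\geq2$. In the latter case $\ha_{j+1}$ is a square with factor $e$.
\item[\rm(T)] $\ha_1=\binom{S}{1}$, $\ha_2=e\times g$, $\ha_3=e'\times f$, $\ha_4=f'\times f''$ and $\ha_5=(e*Y)\cup(e'*Z)$. Here $e,e'\subset X_1$ are disjoint pairs; $S,g\subset X_4$, $f\subset X_2$, $f'\subset X_3$ and $f''\subset X_5$ are pairs; and $Y\subset X_3$, $Z\subset X_2$ have at least two points each.
\end{itemize}
\end{prop}

The proof needs three more lemmas on $5$-systems.

\begin{lem}\label{lem-link}
Let $a_j=a_l=a_m=2$, and let a petal $B$ of $j$ cover the two indices outside $\{j,l,m\}$. Then, possibly after interchanging $l$ and $m$, one of the following holds.
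\begin{itemize}
\item[\rm(a)] Some petal of $l$ meets $X_j$ and $X_m$.
\item[\rm(b)] There are points $x,y,z\in X_j$ and a point $w$ with $xy,yz,zw,wx\in\ha_l$ and $xz,yw\in\ha_m$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\hp$ and $\hp'$ consist of the petals of $l$ and of $m$ disjoint from $B$. They are non-empty and their members meet $X_j$. If (a) fails in both orders, they are cross-intersecting. No pair meeting $X_j$ covers $\hp\cup\hp'$, since together with $B$ it would cover five indices. So neither family is intersecting, and we may write $xy,zw\in\hp$ and $xz,yw\in\hp'$. All members then lie in $\{x,y,z,w\}$.

One of the pairs $yz,wx$ meets $X_j$. It is not a cover, so the other pair is a member. That pair then meets $X_j$, so both are members. Being disjoint, they belong to the same family. All six pairs meet $X_j$, so three of the four points lie in $X_j$.
\end{proof}

\begin{lem}\label{lem-poor}
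Let $a_2=a_3=2$, and let $2\to i$ and $3\to j$ with $i,j\in\{4,5\}$. Suppose that every petal of $2$ or $3$ meeting $X_2\cup X_3\cup X_j$ also meets $X_1$. If $i=j$, suppose also that $j$ has a tight petal not covering $2$. Then $b_2,b_3\leq1$, and both $2$ and $3$ have plain petals inside $X_1\cup X_2\cup X_3$.
\end{lem}

\begin{proof}
Take $\{x,y\}\in\ha_3$ with $x\in X_1$ and $y\in X_j$. Some petal of $2$ meets $X_i$ and avoids $y$; for $i=j$ this follows from Lemma \ref{lem-key}. This petal misses $X_3$, so it is $\{x,y'\}$ with $y'\in X_i$. By Lemma \ref{lem-key}, $2$ also has a petal $\{x',y''\}$ with $x'\in X_1\setminus\{x\}$ and $y''\in X_3$. The only possible edge of $\Gamma_2$ is then $xx'$. Applying Lemma \ref{lem-key} to $\{x,y'\}$ gives the same conclusions for $3$.
\end{proof}

\begin{lem}\label{lem-comp}
Let $\{i,m\}=\{2,3\}$ and $\{j,l\}=\{4,5\}$, with $a_i=2$ and $a_4=a_5=3$. Suppose that $\{i,4,5\}$ is complete, that $4$ and $5$ control $1$ and $m$, and that neither $1$ nor $m$ has an arc to $l$. Suppose also that the petals of $i$ meeting $X_l$ meet $X_1$. Let $B$ be a petal of $j$ meeting $X_l$. Then $B=Q\cup\{y\}$, where $y\in X_l$, the pair $Q$ covers $1$ and $m$, and some point $x\in Q\cap X_1$ lies in a petal of $i$ meeting $X_l$. Moreover $j$ has a petal $B'$ that is disjoint from $B$ and meets $X_i$.
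\end{lem}

\begin{proof}
The petal $B$ covers $1,m,l$, so it misses $X_i$. Points of $X_l$ do not help to cover $1$ or $m$, so $B=Q\cup\{y\}$ with $Q$ covering $1$ and $m$. Apply Lemma \ref{lem-key} to a petal of $l$ meeting $X_j$. It gives $\{x,y'\}\in\ha_i$ with $y'\in X_l\setminus\{y\}$. This petal meets $B$, so $x\in Q$. The set $Q\cup\{y'\}$ covers $1,m,l$, so some petal $B'$ of $j$ avoids it. Then $B'$ meets $X_i$, and therefore it misses $X_l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-five}]
Assume that the weight is at most $10$, and that the score is non-negative if the weight is $10$. Put $b=\sum b_i$. We distinguish six cases.

\medskip
{\bf Case 1.} Four of the $a_i$ have sum $6$, say the first four.

By Proposition \ref{prop-four} there is no arc to $5$. So $a_5=4$, and the petals of $5$ are tight and have no stray points. Each $i\leq4$ has a tight petal not covering $5$, and a plain one if $a_i\leq2$. Hence $5$ uses two points in each of the other four kernels. By Proposition \ref{prop-four} we have $b_5\geq7$, and $b_5=7$ is possible only in the case \eqref{eq-arcs}.

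Each component of $\Gamma_5$ lies in a kernel and satisfies \eqref{eq-sides}. If $\Gamma_5$ consisted of two $4$-cycles, then $5$ would use only two kernels. So some component, lying in $X_o$ say, has sides $T,T'$ with $|T|\geq3$. By \eqref{eq-closed} there is at most one edge outside it, and none if $|T|=4$. This leaves three possibilities.

{\it First, $|T'|\geq3$.} Each petal of $5$ is a side with at most one extra point. For each $l\neq o,5$ with $a_l\leq2$, fix a plain petal $A_l$ and put $E_l=X_l\cup A_l$. This set misses one of the two sides. That side has three points, and all its extra points lie in $E_l$.

Suppose that $E_l$ and $E_m$ miss the same side, say $T'$. If $E_l\cap E_m$ has a point in $X_o\setminus T$, then they miss $T$ as well. So in all cases $E_l\cap E_m$, with a point of $T$ added if it misses $X_o$, covers $\ha_5$. Its points lie in distinct kernels, contrary to \eqref{eq-hall}. Hence there are just two such indices $l,m$, and they miss different sides. The remaining index $i$ has $a_i=3$, so $E_l\cup E_m$ misses $X_i$. Then $5$ uses no point of $X_i$, a contradiction.

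{\it Second, $|T|=4$ and $|T'|=2$.} Now $T$ is a petal, and it meets all petals of the indices other than $o,5$. Hence $a_o=0$. The other petals of $5$ have the form $T'\cup\{z,z'\}$ and miss $T$. Suppose that such a petal misses $X_l$, where $a_l\leq2$. Then $a_l=2$, and $\{z,z'\}$ contains all points outside $X_o$ used by $l$. By Lemma \ref{lem-key}, $l$ uses two points of $X_m$ whenever $l\to m$. So $l$ has just one out-neighbour $m\neq o$, and $z,z'\in X_m$.

For the values $(0,1,2,3)$, it follows that a petal meeting the last kernel meets all four, which is impossible. For $(0,2,2,2)$, it follows that two indices of the triple have the third as their only out-neighbour in the triple. This contradicts Lemma \ref{lem-triple}.

{\it Third, $|T|=3$, $|T'|=2$, and there is one more edge $vv'\subset X_{o'}$.} Here $b_5=7$, so \eqref{eq-arcs} holds. By \eqref{eq-closed}, $T\cup\{v\}$ and $T\cup\{v'\}$ are petals. So every plain petal of an index outside $\{o,o',5\}$ meets $T$. By \eqref{eq-arcs}, these indices are $4$ and $l$, where $(o,l)=(1,3)$ or $(2,1)$. A petal of $5$ meeting $X_4$ misses $T\cup X_l$ and has a single point in $X_4$. It therefore misses some plain petal of $l$, a contradiction.

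\medskip
So any four of the $a_i$ have sum at least $7$. The possible sequences are $(1,2,2,2,2)$ and
\[
(2,2,2,2,2),\quad(1,2,2,2,3),\quad(1,1,2,3,3),\quad(0,2,2,3,3),\quad(0,1,3,3,3).
\]
For the five displayed sequences, our assumption says that $b\geq10,11,12,13,14$, respectively.

\medskip
{\bf Case 2.} $(a_i)=(2,2,2,2,2)$.

{\it Outcome (b) of Lemma \ref{lem-link} does not occur.} Suppose it does, and let $i,i'$ be the other two indices, with $w\notin X_{i'}$. The sets $X_l\cup xy$, $X_l\cup yz$ and $X_m\cup xz$ have no common point. So the petals of $i$ lie in their union, and $i'$ controls $i$. A petal of $i'$ missing $X_l$ would be $xz$ or $yw$, and one missing $X_m$ would be an edge of the cycle $xyzw$. Both violate the intersecting property. Hence $i'$ controls $i,l,m$, which is impossible.

{\it There is a tight petal.} Suppose not. Take any arc $j\to i$ and a petal $B$ of $j$ meeting $X_i$. For each of the other three indices, consider its petals disjoint from $B$. They meet $X_j$ and no other kernel, so these three families are pairwise cross-intersecting. If one of them were intersecting, any of its members together with $B$ would cover five indices. So they are the three perfect matchings of a $4$-set, with three points $x,y,z$ in $X_j$. Let $xy\in\ha_l$. A petal of $i$ meeting $X_l$ would contain $z$ and be plain. So $l$ controls $i$, and $xy$ is tight after all.

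\smallskip
Applying Lemma \ref{lem-link} repeatedly, we get plain petals $A_r\in\ha_{i_r}$ for $r\geq0$, where $A_r$ meets $X_{i_{r-1}}$ and $X_{o_r}$, and the indices $i_{r-1},i_r,o_r,i_{r+1},o_{r+1}$ are distinct. Consequently
\begin{equation}\label{eq-chain}
\{i_{r+2},o_{r+2}\}=\{i_{r-1},o_r\}.
\end{equation}
If $j=o_r$ for some $r\geq1$, then $A_{r-1}$ and $A_{r+1}$ belong to two different indices other than $j$, and they miss $X_j$. Otherwise $j=i_r=i_{r+3}$ for some $r$, and $j$ has arcs to $i_{r-1}$, $o_r$ and $o_{r+1}$. Either way $b_j\leq2$, by Lemmas \ref{lem-key} and \ref{lem-two}. Thus $b_j=2$ for all $j$.

\begin{claim}\label{cl-type}
All plain petals of an index $j$ meet the same two kernels.
\end{claim}

Suppose not. Then $\ha_j$ is a broom, its centre $u$ lies in a kernel $X_l$, its pair $e$ meets no other kernel, and it has leaves $v\in X_m$ and $v'\in X_{m'}$ in two further kernels. Let $i$ be the fifth index. Call a petal of $m$, $m'$ or $i$ {\it normal} if it meets $X_j$. Any other petal of these indices meets $e$, and it contains $u$ or all leaves outside its own kernel. So it meets $\{u,v'\}$, $\{u,v\}$ or $\{u\}$, respectively. A normal petal misses $X_l$, since otherwise Lemma \ref{lem-link} would give a petal of $m$, $m'$ or $i$ missing $X_j\cup e$.

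Let $B\in\ha_l$. For each of $m,m',i$, it meets the kernel or all normal petals. So $B\cup\{u,v\}$ covers $l,m,m',i$, and hence $B$ misses $X_j$. Lemma \ref{lem-link}, applied to $uv$ and to $uv'$, now shows that $B$ meets $X_{m'}\cup X_i$ and $X_m\cup X_i$. If $B$ missed $X_i$, then $B\cup\{u\}$ would cover four indices. Thus $B=\{y,z\}$ with $y\in X_i$.

If $B$ misses $X_m$, then $z$ lies in a normal petal of $m$, as otherwise $\{y,u,v'\}$ would cover four indices. Hence all petals of $l$ missing $X_m$ contain $z$, and so some petal of $l$ meets $X_m$. The same holds for $m'$. It follows that $l$ has petals through points $z'\in X_m$ and $z''\in X_{m'}$, and that every petal of $l$ contains $z'$ or $z''$. This edge of $\Gamma_l$ joins two kernels. The contradiction proves the claim.

\smallskip
By Claim \ref{cl-type} and \eqref{eq-chain}, we always have $i_{r+3}=o_{r+1}$ and $o_{r+3}=i_r$. Label $i_r$ by $-2r$ modulo $5$. Then each $j$ has a plain petal meeting $X_{j+1}$ and $X_{j+2}$. Let $E_j$ be its union with $X_j$. Every petal of $j$ meets $E_{j+1}$ and $E_{j+2}$, and $j$ uses two points in each of $X_{j+1},X_{j+2}$.

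If $\ha_j$ were a broom with a stray centre, its pair $e$ would be the plain petal and its leaves would lie in $E_{j+2}$. Then $j$ would use only one point of $X_{j+1}$. So $\ha_j$ has only four points, or it is a broom with its centre in a kernel. In both cases, by Claim \ref{cl-type}, $j$ has arcs only to $j+1$ and $j+2$. Thus Lemma \ref{lem-tour} applies, and every petal of $j$ meets $X_{j+2}$.

A petal $\{u_j,w\}$ of $j$ with $w$ stray covers $\ha_{j+1}$, so $j+1$ also uses $w$. Going round the cycle, we find that $\{u_0,u_2,w\}$ covers four indices. So there are no stray points, and the non-plain petals of $j$ are edges of $\Gamma_{j+1}$ inside $X_{j+2}$. There is at most one such edge, and there is none unless all petals of $j+1$ are plain. Lemma \ref{lem-tour}(ii) now gives (R).

\medskip
In the remaining cases we first show that the weight is $10$ and that there are no opposite arcs.

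\medskip
{\bf Case 3.} $(a_i)=(1,2,2,2,a_5)$ with $a_5\in\{2,3\}$.

Write $S=S_1$. Suppose first that $2,3,4$ all control $1$. Then their petals meet $X_1$ or equal $S$, so by Lemma \ref{lem-link} none of them meets $X_5$. Hence $5$ controls $2,3,4$, so $a_5=3$, and $S\subset X_5$ by \eqref{eq-one}. All petals of $2,3,4$ therefore meet $X_1$. If this triple is complete, Lemma \ref{lem-poor} gives $b_2,b_3,b_4\leq1$ and Lemma \ref{lem-three} gives $b_5\leq6$, whence $b\leq10$. So it is a directed triangle, and there are no opposite arcs.

Suppose next that $s\in S\cap X_5$. The set $X_1$ and the sets $X_i\cup A$ with $2\leq i\leq4$ and $s\notin A\in\ha_i$ form an intersecting family with covering number $4$. After moving any common points of petals into the kernels, it is a $4$-system of weight at most $6$. By Proposition \ref{prop-four} nothing was moved, and these petals miss $X_5$. So for every $B\in\ha_5$, the set $B\cup\{s\}$ covers $2,3,4,5$, and $B$ misses $X_1$. Then $S\subset X_5$ by \eqref{eq-one}, and we are back in the first situation.

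If $a_5=2$, then by symmetry we may now assume that $S$ meets no kernel, and again we are in the first situation. So let $a_5=3$ and $S\cap X_5=\emptyset$. Then $5$ controls $1$. We may assume that $4$ does not control $1$, which implies that $S$ meets $X_4$. If $2$ and $3$ control $1$, we are in Case 4 below.

Assume then that $2$ does not control $1$ either. Now $S$ meets $X_2$ and $X_4$, so $|S|\geq3$ and $b_1=0$. By \eqref{eq-one}, $S\setminus X_2$ and $S\setminus X_4$ have at most two points each. By symmetry let $e=S\setminus X_2$ be a pair. It is the only petal of $2$ missing $X_1$. By \eqref{eq-hall}, $S$ meets no third kernel. So each petal of $3$ is $\{x,v\}$ with $x\in X_1$ and $v\in X_2\cup e$. Thus $5$ controls $1$ and $3$, and some petal $A$ of $2$ or $4$ meets $X_5$.

If $A$ misses $X_1$, then $A\in\ha_4$ and $S\setminus X_4$ is a single point. In that case $|S|=3$ and all the points $v$ lie in $S$, so $S$ covers four indices. Hence $A$ meets $X_1$. By Lemma \ref{lem-link} we must have $A\in\ha_2$, and $4$ has a petal meeting $X_2$ and $X_3$. Then $e\subset X_4$ by \eqref{eq-one}, and the petals $e$ and $A$ show that $b_2=0$. The plain petals found so far, with Lemmas \ref{lem-key}, \ref{lem-two} and \ref{lem-three}, give $b_3,b_4\leq2$ and $b_5\leq6$. So $b\leq10$, a contradiction.

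\medskip
{\bf Case 4.} Either $(a_i)=(0,2,2,3,3)$, or $(a_i)=(1,2,2,2,3)$, the indices $2,3,5$ control $1$, and $S_1$ meets $X_4$.

In both situations, a petal of $2$ or $3$ meeting $X_2\cup X_3\cup X_5$ also meets $X_1$.

\begin{claim}\label{cl-no}
Let $a_1=1$ and $\{j,m\}=\{3,5\}$. If $4$ controls $m$ and the petals of $j$ meeting $X_2$ are tight and do not cover $4$, then $\{2,4,j\}$ is not complete.
\end{claim}

Otherwise take $\{x,y\}\in\ha_2$ with $x\in X_1$ and $y\in X_j$. A petal of $4$ meeting $X_j$ covers $j$ and $m$. So it misses $X_1\cup X_2$ and contains $y$. This contradicts Lemma \ref{lem-key}, applied to a petal of $j$ meeting $X_2$.

\smallskip
{\it Suppose that both $2$ and $3$ have arcs into $\{4,5\}$.} If these arcs can be chosen with different heads, then Lemma \ref{lem-poor} applies, after interchanging $2$ and $3$ if necessary. If they all end in $5$, then $4$ controls $2$ and $3$, and also $1$ if $a_1=0$. So $5$ controls $1$ and $4$. By Lemma \ref{lem-triple} the triple $\{2,3,5\}$ is complete. A petal of $5$ meeting $X_3$ is tight and does not cover $2$, so Lemma \ref{lem-poor} applies again. If they all end in $4$ and $a_1=0$, we interchange $4$ and $5$. If they all end in $4$ and $a_1=1$, then $5$ controls $1,2,3$, so $4$ controls $5$. Then $\{2,3,4\}$ is complete, contrary to Claim \ref{cl-no}.

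Thus $b_2,b_3\leq1$. Using the plain petals from Lemma \ref{lem-poor}, Lemma \ref{lem-three} gives $b_j\leq5$ whenever $a_j=3$, and Lemma \ref{lem-two} gives $b_4\leq2$ if $a_4=2$. So $b\leq12$ for $a_1=0$ and $b\leq10$ for $a_1=1$, a contradiction.

\smallskip
{\it So we may assume that $3$ has no arc into $\{4,5\}$.} Then $4$ and $5$ control $3$, and Lemma \ref{lem-triple} applies to $\{2,4,5\}$. If this is a directed triangle, then $2\not\to3$, and for $a_1=1$ also $4\not\to1$ and $S_1\subset X_4$. So there are no opposite arcs.

Suppose that the triple is complete. Then $a_1=0$ by Claim \ref{cl-no}, and $b_2,b_3\leq2$ by Lemma \ref{lem-two}. Apply Lemma \ref{lem-comp} with $i=2$. Each petal of $3$ is plain or contains $x$. So a stray point of $Q$ would be redundant, and there is none. By Lemma \ref{lem-key} there are at least two choices of $B$, so stray points have degree at most $2$ in $\Gamma_j$. As $B$ meets two kernels, all points of $B'$ have degree at most $2$. Its point in $X_2$ has degree $0$. Hence $b_4,b_5\leq4$ and $b\leq12$, a contradiction.

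\medskip
{\bf Case 5.} $(a_i)=(1,1,2,3,3)$.

Suppose that $\{1,2\}$ is mixed, with $w\notin X_5$ say. By \eqref{eq-mixed}, $5$ controls $1,2,3$, and so $4$ controls $3$ and $5$. Then $w\in X_4$. A petal of $4$ meets $X_1\cup X_2$, so it is tight and fails to cover $1$ or $2$. By Lemma \ref{lem-key}, $S_1$ or $S_2$ has two points in $X_4$, a contradiction. So let $S_1\subset X_2$. Then $3,4,5$ control $1$.

{\it Suppose that $3$ controls $2$.} Then $4$ and $5$ control $3$. If $5\not\to4$, then $4$ controls $1,3,5$, so $S_2\subset X_4$ and there are no opposite arcs. The case $4\not\to5$ is symmetric. If both arcs are present, the petals giving them are tight and do not cover $2$. Then $S_2$ has two points in $X_5$, and a petal of $4$ meeting $X_5$ contains both. Its third point alone would have to cover $1$ and $3$, which is impossible.

{\it Suppose that a petal $\{x,v\}$ of $3$ does not cover $2$}, where $x\in X_1$. Then $S_2$ meets $X_3$, and $S_2\setminus X_3\subset\{x,v\}$. We claim that $4$ and $5$ control $2$. This is clear unless, say, $v\in S_2\cap X_4$. In that case each petal of $3$ covers $2$ or contains $v$, so $5$ controls $1,2,3$, and $4$ controls $5$. A petal of $4$ not covering $2$ would meet $X_3$ and be tight. This would force $|S_2\cap X_4|\geq2$, which is false.

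So Lemma \ref{lem-triple} applies to $\{3,4,5\}$. For a directed triangle we get $S_2\subset X_3$ and no opposite arcs. Suppose that the triple is complete. Then $b_3\leq2$, and $S_2\subset X_1\cup X_3$ by \eqref{eq-one}. Apply Lemma \ref{lem-comp} with $i=3$. The pair $Q$ misses $X_3$ and covers $2$, so $B$ is plain. The petal $B'$ has no stray point, as such a point would be redundant for covering $1,2,3$. Hence $b_4,b_5\leq3$ and $b\leq10$, a contradiction.

\medskip
{\bf Case 6.} $(a_i)=(0,1,3,3,3)$.

Here $S_2\subset X_1$, and each petal of $3,4,5$ contains $S_2$ or meets both $X_1$ and $X_2$. By Lemma \ref{lem-triple}, there are no opposite arcs unless $\{3,4,5\}$ is complete. Suppose that it is, and let $j\geq3$. At least two petals of $j$ meet $X_3\cup X_4\cup X_5$. They are tight and have no stray points. Let $B$ be one of them and let $B'$ be a petal disjoint from it. As in Case 4, the points of $B'$ have degree at most $2$. If $B$ is plain, two of them have degree at most $1$. If $B\supset S_2$, then $B'$ has a point in $X_2$, and this point has degree $0$. So $b_j\leq4$ and $b\leq13$, a contradiction.

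\medskip
We have shown that Lemma \ref{lem-tour} applies in Cases 3--6. It gives $b\leq12$ for $(0,2,2,3,3)$ and $b\leq13$ for $(0,1,3,3,3)$, so these sequences do not occur. For the other two sequences it forces $b_j=4$ when $a_j=3$, and $b_j=a_j$ otherwise.

For $(1,1,2,3,3)$ let $5\to4$. By Lemma \ref{lem-tour}(iii), the out-neighbours of $4$ can be labelled so that $3\to2\to1$ and $3\to1$. Then the out-neighbours of $5$ are $4\to3\to2$. By Lemma \ref{lem-tour}(iv), $4$ has petals $e\cup\{y\}$ and $e\cup\{y'\}$, with $e\subset X_1$ and distinct $y,y'\in X_3$. By the same statement, $5$ has a petal that misses $X_1\cup X_4$ and has just one point in $X_3$. This petal does not cover $4$, a contradiction.

For $(1,2,2,2,3)$, label the out-neighbours of $5$ so that $3\to2\to1$ and $3\to1$. The other arcs are $1\to4$, $2\to4$, $4\to3$ and $4\to5$. Let $e,e'$ be as in Lemma \ref{lem-tour}(iv), and use Lemma \ref{lem-tour}(ii) for $j=2,3,4$ in turn. A petal of $5$ meeting $X_3$ covers $\ha_2$. So $S_1\notin\ha_2$, and $\ha_2$ is a square $e\times g$. A petal containing $e'$ covers $\ha_3$. So $e\notin\ha_3$, the family $\ha_3$ is a square, and its factor in $X_1$ is $e'$. The edges of $\Gamma_5$ lie in $X_1$, so $\ha_4$ is a square. Finally, a petal of $5$ containing $e$ covers $3$ only if it meets $X_3$. This gives (T), where $|Y|,|Z|\geq2$ because no edge of $\Gamma_5$ joins two kernels.
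\end{proof}

\section{Proof of Theorem \ref{thm-main}}

Let $\hf=\hf_\hh$ be extremal, as in Proposition \ref{prop-red}. For $t=5$, the system $\hh$ has form (R) or (T). For $t=4$ it has the arcs \eqref{eq-arcs}, and $b_i=a_i$ for all $i$. By Lemma \ref{lem-tour}(ii), $\ha_4$ is then a square or a broom with pair $S_1$. Likewise $\ha_3$ is a square, or else $\ha_4$ is a square and $\ha_3$ is a broom whose pair is the factor of $\ha_4$ in $X_1$.

Call a kernel {\it free} if two indices use points of it, it contains no centre of a broom, and it is not $X_1$ in (T). Each of the two indices uses a pair or a leaf set ($V$, $Y$ or $Z$) in this kernel. By \eqref{eq-hall} they do not use the same pair. Every leaf set with more than two points can be reduced to a pair while keeping the pairs in each kernel distinct. The forest argument after Example \ref{ex} shows that the covering number remains $t$. So by Proposition \ref{prop-red} all leaf sets are pairs.

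Let $P(\hh)$ be the probability that a random set $R$ covers $\hh$, where each point lies in $R$ independently with probability $p=1-z$. By inclusion--exclusion, $c(\hh)=L(P(\hh))$.

Consider a free kernel $X$ with pairs $f$ and $g$. It matters only through three events: $R\cap X\neq\emptyset$, $f\subset R$ and $g\subset R$. Each of them helps to cover a different index. Suppose we replace disjoint pairs $f,g$ by pairs sharing one point. The probability that both lie in $R$ rises from $p^4$ to $p^3$, and the probabilities of the three events do not change. So $P(\hh)$ increases by $p^3z\Phi$. Here $\Phi$ is the probability that, given $R\setminus X$, both pairs together complete a cover but neither does alone. Thus $c(\hh)$ does not decrease. In the free kernels of $\hh_4$, $\hh_4'$ and $\hh_5$, a set $R\setminus X$ of at most two points has this property, so there the increase is strict.

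It remains to compare the systems in which the two pairs overlap in every free kernel. For $t=4$ these are $\hh_4$, $\hh_4'$ and the system $\hh_4''$ with two squares. For $t=5$ they are $\hh_5$ and the systems $\hr_0,\hr_1,\hr_2$ of form (R) with $0$, $1$ and $2$ brooms. (Brooms cannot have consecutive indices, so each $\hr_i$ is unique up to isomorphism.)

For $J\subset[t]$ put $X_J=\bigcup_{i\in J}X_i$, and let $\psi_J$ be the probability that $R\setminus X_J$ covers no $\ha_i$ with $i\in J$. With $x=z^{k-2}$, inclusion--exclusion gives
\[
P(\hh)=\sum_{J\subset[t]}(-1)^{|J|}z^{|X_J|}\psi_J=\sum_{r=0}^t(-x)^rq_r,\qquad q_r=\sum_{|J|=r}z^{\sum_{i\in J}(2-a_i)}\psi_J.
\]
We use the following abbreviations.
\begin{itemize}
\item $\lambda=1-p^2$ is the probability that $R$ does not contain a given pair, and $\theta=1-z^2$ that it meets the pair.
\item $\mu=1-2p^2+p^3$ is the probability that $R$ contains neither of two overlapping pairs.
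\item $\delta=z^2(1+2p)$ is the probability that $R$ contains at most one of three given points.
\item $\nu=z^2+\theta z\lambda$ is the probability that $R$ does not cover a broom with two leaves.
\item $\varepsilon=z^2\lambda+\theta z\mu$ is the probability that $R$ neither covers such a broom nor contains a given pair overlapping its pair of leaves.
\end{itemize}
We always have $q_0=1$. For $t=4$ we get $q_4=z^2$ and
\[
\begin{array}{c|l|l|l}
 & q_1 & q_2 & q_3\\ \hline
\hh_4 & 2z\lambda+\lambda^2+\nu & z^2\lambda+2z\lambda^2+z\delta+z\lambda+\varepsilon & z\lambda+z\delta+2z^2\lambda\\
\hh_4' & 2z\lambda+\lambda^2+\nu & z^2\lambda+z\lambda+z\mu+z\nu+z\lambda^2+\delta\lambda & z\delta+z\mu+z^2\lambda+z^2\\
\hh_4'' & 2z\lambda+2\lambda^2 & z^2\lambda+3z\lambda^2+z\mu+\mu\lambda & 2z\mu+2z^2\lambda
\end{array}
\]
Expanding these expressions gives
\[
P(\hh_4)=P(\hh_4')=P_4,\qquad P_4-P(\hh_4'')=p^3y(1-z^{k-1}).
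\]
By Lemma \ref{lem-est}, $c(\hh_4)-c(\hh_4'')=\Omega(\sigma\omega)$, while $\hh_4''$ has just one more member than $\hh_4$. The systems $\hh_4$ and $\hh_4'$ are not isomorphic, since the leaves of their brooms lie in kernels of different sizes. This proves (i).

For $t=5$ we get $q_4=5\mu$ and $q_5=1$ in all four cases, and
\[
\begin{array}{c|l|l|l}
 & q_1 & q_2 & q_3\\ \hline
\hr_0 & 5\lambda^2 & 5\mu\lambda+5\lambda^3 & 10\mu\lambda\\
\hr_1 & 4\lambda^2+\nu & \delta\lambda+\varepsilon+3\mu\lambda+\lambda^2+\lambda\nu+3\lambda^3 & 2\delta\lambda+\varepsilon+5\mu\lambda+\mu+\lambda^2\\
\hr_2 & 3\lambda^2+2\nu & 2\delta\lambda+2\varepsilon+\mu\lambda+\lambda^2+\lambda\nu+\nu+2\lambda^3 & 3\delta\lambda+2\varepsilon+2\mu\lambda+\lambda^2+\delta+\lambda
\end{array}
\]
For $\hh_5$ the corresponding values are
\begin{align*}
q_1&=3z\lambda+3\lambda^2-z^3\lambda^2,\\
q_2&=z\mu(2+\theta-z^2\lambda)+z\lambda^2(5+\theta)+\lambda(1-p^4)+3\lambda^3,\\
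q_3&=\lambda^3+(1+4z)\lambda^2+\lambda+z^2(1+3p)\lambda+\mu(1+z+2z\theta)-p^4z.
\end{align*}
Expanding gives $P(\hh_5)=P_5$ and
\begin{align}
P(\hr_1)-P(\hr_0)&=p^3y(1-z^{k-1})^2-p^5zx^2,\nonumber\\
P(\hr_2)-P(\hr_1)&=p^3y(1-z^{k-1})^2-p^5z(1+z)x^2,\nonumber\\
P(\hh_5)-P(\hr_2)&=p^4yz(1-z^{k-3})(1-z^{k-2})+p^5(1+z)xy.\label{eq-last}
\end{align}
By Lemma \ref{lem-est}, $L$ takes values $\Omega(\sigma^2\omega)$ on the first two differences, while $|\hr_i|=20-i$. The right-hand side of \eqref{eq-last} is a non-empty sum of monomials $p^az^b$ with $a\leq6$, so $L$ is positive on it. Since $|\hh_5|=|\hr_2|=18$, this proves (ii). \hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor}]
Fix a large $k$, and let $\hh$ be an intersecting $k$-graph with $\tau(\hh)=5$ and with $N$ covers of size $5$. As $n\to\infty$, we have $|\hf_\hh|=(N+o(1))\binom{n}{k-6}$. By branching, each point lies in at most $k^4$ of these covers. So if $N>5k^4$, then no $5$-set meets them all, and $\tau(\hf_\hh)\geq6$. By Theorem \ref{thm-main}(ii), $N$ is largest for $\hh_5$. There it equals the value of $P_5/(1-z)^5$ at $z=1$, namely
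\[
(k-2)^5+10(k-2)^3+7(k-2)^2+19(k-2)+6.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The regular tournament comes very close to being optimal for covering number six. By \eqref{eq-last}, $\hh_5$ has exactly two more covers of size five than $\hr_2$, out of about $k^5$.

Unlike Theorem \ref{thm-three}, our result does not extend to all $n>2k$ with the same extremal families. The families $\hf_{\hh_4}$ and $\hf_{\hh_5}$ exist only for $n\geq4k-5$ and $n\geq5k-9$, respectively. So the range in Theorem \ref{thm-main} is best possible up to the value of $C$. We have not computed $C$ or $k_0$, and the proof does not treat small $k$ or the range $2k<n<Ck$.

The reduction in Section 3 works for every fixed $t\geq3$, with any $t$-system of bounded size and weight without stray points in place of $\hh_t$. What is missing for $s\geq7$ is the analogue of Proposition \ref{prop-five}.

\end{document}
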